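# Two Aligned Runs Suffice: Forall-Exists Verification with Quantifier-Free Linear Invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Relational verifiers align executions so that invariants fall within a fragment that solvers can decide. It has been unclear how far this idea reaches. We show that it reaches exactly as far as Peano arithmetic. Consider programs with linear expressions, a Turing-complete class. A ∀∃ judgment between two such programs is provable in Peano arithmetic if and only if it has a certificate of the following form: a filtered product program, ghost code that terminates by its syntactic form, and one alignment of the product with itself. Every filter, variant, alignment condition and invariant in the certificate is quantifier-free and linear. If the ghost code has only counted loops, the certified judgments are exactly those provable by Σ₁ induction. Thus quantifiers and nonlinear arithmetic can be eliminated from the annotations of any proof carried out in Peano arithmetic. Both ingredients are needed. We give a two-loop program that has no linear certificate with one run and any ghost code, and none with any number of runs and no ghost code.

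## 1 Introduction

A relational property constrains several executions at once. A ∀∀ property says that any two terminating runs from related states end in related states. A ∀∃ property, written $c\mid c':\mathcal R\leadsto_\exists\mathcal S$, says that from $\mathcal R$-related states $c$ does not fail, and each terminating run of $c$ is matched by a run of $c'$ that establishes $\mathcal S$. Refinement and possibilistic noninterference have this form.

The main tool for proving such properties is *alignment*. When corresponding steps of two runs are paired, an equality between variables can often replace a description of what each run computes. Invariants can then be stated in quantifier-free linear arithmetic, where verification conditions are decidable [3, 4].

Nagasamudram, Banerjee, Kanjamala and Naumann [1] bring this tool to ∀∃ properties. A product program, called a *bicom*, expresses an alignment and filters the choices of $c'$. Their transformation $\mathsf{chk}$ adds assertions, after which ordinary correctness of the product implies the ∀∃ judgment. They also report the limits of the approach. Solvable fragments are very restrictive. When two programs do the same work in different orders, alignment does not maintain simple equalities, and their proofs fall back on strong functional invariants.

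This raises a basic question: *which judgments can be proved by alignment using only simple assertions?* The standard completeness theorems do not answer it. Cook completeness [7] allows arbitrary arithmetic assertions. Alignment completeness [2] preserves the assertions of a given aligned proof, however complicated they are.

We answer the question after one change to the technique of [1]. In its last step we verify the product by aligning it *with itself*, in place of finding an ordinary inductive invariant. We also allow ghost code, as auto-active verifiers do. Our contributions are these.

**Elimination of invariants.** Every partial correctness judgment provable in Peano arithmetic (PA) has a proof by ghost code and one quantifier-free linear alignment of two runs (Section 5). The relational part of the invariant consists of equalities, disequalities and comparisons of counters.

**An exact characterization for ∀∃.** A ∀∃ judgment has a linear certificate if and only if PA proves it. With only counted ghost loops, the same holds for IΣ₁, the fragment of PA with Σ₁ induction (Section 6). In particular, any proof by the technique of [1] with first-order annotations and PA-provable verification conditions can be converted to a linear one.

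**Lower bounds.** Ghost code alone adds no power to linear invariants. Alignment alone does not suffice either, however many runs are aligned (Section 7).

These are results about the existence of proofs. The mathematical content of a proof moves into the ghost code, which may be very large, and we give no method for finding it. No decidable class of sound certificates can cover all valid judgments, because the valid judgments are not recursively enumerable.

## 2 Overview

*Reordered loops.* Let
$$c=\mathsf{while}\ m>0\ \mathsf{do}\ (x,m):=(2x,m-1),\qquad d=\mathsf{while}\ n>0\ \mathsf{do}\ (y,n):=(3y,n-1).$$
We want $c;d$ and $d;c$ to agree on $x$ and $y$ when started in equal stores. The sequential product is $c;d;d';c'$, where primes mark renamed variables. Its natural invariants involve exponentials.

Suppose instead that some run of the product ends in a configuration $z$ with $z(x)\ne z(x')$. Put two cursors on that run. Hold the first at the start and advance the second to the start of $c'$. Now move both in lockstep, maintaining that $x,m$ at the first cursor equal $x',m'$ at the second. When the loops exit, advance both cursors to the end. The equality between $x$ and $x'$ persists, so the cursors cannot both arrive at $z$. This is a contradiction.

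If $z(y)\ne z(y')$, we align $d$ with $d'$ instead. The argument is an ordinary ∀∀ proof about two runs of the product, with $z$ as a logical variable on which the alignment may depend.

*From determinism to induction.* That argument shows that two executions of the same code on equal inputs have equal outputs. This is the congruence axiom for the function computed by the code. Two similar alignments give more. Aligning $n+1$ iterations of a loop with $n$ iterations followed by its body gives a recursion equation. Aligning a search loop with a loop that evaluates one candidate gives the least number principle, and hence induction.

By Herbrand's theorem, a proof from these axioms uses finitely many instances of them. Ghost code can evaluate the terms in those instances. If all the instances hold of the computed values, the desired conclusion follows by linear reasoning. Otherwise the final configuration shows which instance failed, and the alignment for that instance refutes the failure.

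*Summary.* To verify $c\mid c':\mathcal R\leadsto_\exists\mathcal S$:

1. Add ghost code to $c$ and $c'$, and choose a bicom for them.
2. Apply $\mathsf{chk}$ and translate to a unary program, as in [1].
3. Add further ghost code and align the result with itself.

## 3 Programs, specifications, and arithmetic

### 3.1 Linear programs

A relation on $\mathbb N$ is ***linear*** if it is defined by a quantifier-free formula over $+$, $<$, $=$, numerals, and congruences modulo numerals. A function is linear if its graph is. Thus truncated subtraction, division by a constant and definition by cases are linear.

By Presburger's theorem, linear relations are effectively closed under quantification, and inclusion between them is decidable. The bijection $\mathbb Z\to\mathbb N$ that sends $a$ to $2a$ or $-2a-1$ preserves linearity in both directions. So we pass freely between natural-number variables and the integer variables of [1].

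Commands are built from $\mathsf{skip}$, assignment (possibly simultaneous), $\mathsf{hav}\ x$, $\mathsf{assert}$, $\mathsf{assume}$, sequence, $\mathsf{if}$ and $\mathsf{while}$. The command $\mathsf{hav}\ x$ gives $x$ an arbitrary value. All expressions, tests and specifications are linear unless stated otherwise. As in [1], the two commands of a ∀∃ judgment contain no $\mathsf{assume}$.

We view a command $P$ as a flowchart with a nonterminal entry node and two ***terminal*** nodes, $\mathit{end}$ and $\mathit{fail}$. A ***configuration*** consists of a node and a store, and is a tuple of numbers. A specification $p\leadsto q$ determines two linear sets:

- $\mathit{Init}$, the entry configurations satisfying $p$;
- $\mathit{Bad}$, the configurations at $\mathit{fail}$ and those at $\mathit{end}$ violating $q$.

The judgment $P:p\leadsto q$ says that no run leads from $\mathit{Init}$ to $\mathit{Bad}$.

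### 3.2 Terms and ghost code

***Terms*** are built from variables and function symbols. There is a symbol for each linear function. For each term $h(i,y,\vec x)$ there are symbols $\mathsf{it}_h(n,u,\vec x)$ and $\mu_h(n,u,\vec x)$.

The ***evaluation code*** of a term is a sequence of ***items***, one for each occurrence of a symbol, innermost first. A bare variable is treated as an application of the identity. Each item has its own fresh local variables and assigns its result to a fresh output variable $o$. Inputs are never assigned.

The item for a linear symbol is an assignment. The item for $\mathsf{it}_h(n,u,\vec x)$ is
$$i:=0;\ y:=u;\ \ \mathsf{while}\ i<n\ \mathsf{do}\ \big(\text{evaluate }h(i,y,\vec x)\text{ into }v;\ y:=v;\ i:=i+1\big);\ \ o:=y .$$
The item for $\mu_h$ is the same, but with loop test $i<n\wedge y=0$ and final assignment $o:=i$. These terms are called ***basic***. They denote exactly the primitive recursive functions.

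Let $\prec$ be the standard primitive recursive ordering of notations for ordinals below $\varepsilon_0$. Fix a notation $\alpha$ and a basic term $t(i,\vec x)$. The associated *descent term* $h$ has value $0$ if $t(i+1,\vec x)\prec t(i,\vec x)\prec\alpha$, and value $1$ otherwise.

***Extended*** terms may also use a symbol $\nu_h(u,\vec x)$ for each descent term $h$. Its item is that of $\mu_h$ with loop test $y=0$. This loop stops because $\prec$ is well founded.

We treat two settings in parallel.

| Setting | Terms | Theory $\mathsf A$ |
|---|---|---|
| basic | basic | IΣ₁ |
| extended | extended | PA |

***Ghost code*** is built by sequence and $\mathsf{if}$ from assignments, havocs and evaluation codes. It writes only *ghost variables*, which occur in neither the original program nor its specification. It is an ordinary linear command, and it terminates from every store. A ***ghost extension*** of a program inserts ghost code at its entry and on edges of its flowchart.

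### 3.3 Provable judgments

Let $\delta(\gamma,b)$ be the successor of configuration $\gamma$ when a havoc, if there is one, chooses $b$. If $\gamma$ has no successor, put $\delta(\gamma,b)=\gamma$. This function is linear.

Code lists by numbers, with $0$ the empty list and $\mathit{push}(w,b)=1+\langle w,b\rangle$, using Cantor's pairing. Define the primitive recursive function $\mathit{cf}_P$ by
$$\mathit{cf}_P(\gamma,0)=\gamma,\qquad \mathit{cf}_P(\gamma,\mathit{push}(w,b))=\delta(\mathit{cf}_P(\gamma,w),b).\tag{1}$$
As a sentence of arithmetic, $P:p\leadsto q$ is
$$\forall\gamma\in\mathit{Init}\ \forall w.\ \mathit{cf}_P(\gamma,w)\notin\mathit{Bad}.$$

Similarly, $c\mid c':\mathcal R\leadsto_\exists\mathcal S$ is the sentence $\forall s,s',w\,\exists w'.\ \Psi$, where we identify a store with its entry configuration. The quantifier-free formula $\Psi$ says that if $\mathcal R(s,s')$ holds then:

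- $\mathit{cf}_c(s,w)$ is not at $\mathit{fail}$; and
- if it is at $\mathit{end}$, then so is $\mathit{cf}_{c'}(s',w')$, and their stores are related by $\mathcal S$.

Primitive recursive arithmetic (PRA) is the first-order theory with the successor axioms, the defining equations of primitive recursive functions, and quantifier-free induction. We use two classical theorems.

- Every Π₂ sentence provable in IΣ₁ is provable in PRA (Parsons [8]).
- PA has the same Π₂ theorems as PRA extended by the sentences $\forall\vec x\,\exists i.\ \neg\big(t(i+1,\vec x)\prec t(i,\vec x)\prec\alpha\big)$, for primitive recursive $t$ and $\alpha<\varepsilon_0$. This goes back to Gentzen and Kreisel; for this form see Friedman and Sheard [9].

Let $\mathsf T$ be the universal theory with the following axioms. Axiom (T5) is present only in the extended setting.

- **(T1)** All quantifier-free formulas over linear symbols that are valid in $\mathbb N$.
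- **(T2)** $\mathsf{it}_h(0,u,\vec x)=u$ and $\mu_h(n,u,\vec x)\le n$.
- **(T3)** $\mathsf{it}_h(n+1,u,\vec x)=h(n,\mathsf{it}_h(n,u,\vec x),\vec x)$.
- **(T4)** $k<\mu_h(n,u,\vec x)\to\mathsf{it}_h(k,u,\vec x)=0$, and $k=\mu_h(n,u,\vec x)<n\to\mathsf{it}_h(k,u,\vec x)\ne0$.
- **(T5)** $k=\nu_h(u,\vec x)\to\mathsf{it}_h(k,u,\vec x)\neq0$.

**Lemma 3.1.**

(i) $\mathsf A$ proves every true sentence of Presburger arithmetic. It proves that each piece of ghost code terminates, and that evaluation codes compute functions satisfying $\mathsf T$.

(ii) Let $\varphi$ be quantifier-free over basic terms. If $\mathsf A$ proves $\forall\vec x\,\exists y.\,\varphi$, then $\mathsf T$ proves $\varphi(\vec x,t(\vec x))$ for some term $t$.

*Proof.* (i) IΣ₁ proves the usual complete axioms of Presburger arithmetic. The other claims follow by induction on terms. A counted loop needs one Σ₁ induction on its counter. A descent loop needs, in addition, the corresponding sentence from the second theorem above.

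(ii) First, $\mathsf T$ proves quantifier-free induction. Given $\psi(n)$, use linear symbols to form a term $\chi(n)$ that is zero exactly when $\psi(n)$ holds. Put $h(i,y)=\chi(i+1)$, omitting parameters. Then $\mathsf{it}_h(n,\chi(0))=\chi(n)$, by cases on whether $n=0$.

Suppose $\psi(0)$ and $\neg\psi(n)$, and let $k=\mu_h(n,\chi(0))$. By (T2) and (T4), $\chi(k)\ne0$. So $k>0$, and (T4) gives $\chi(k-1)=0$. The induction step therefore fails at $k-1$, as required.

Thus $\mathsf T$ contains PRA, with each primitive recursive symbol read as a term. Quantifier-free induction identifies PRA's addition, order and remainders with the corresponding linear symbols. In the extended setting, (T5) with $u=0$ yields the descent sentences.

The two cited theorems now show that $\mathsf T$ proves $\forall\vec x\,\exists y.\,\varphi$. Since $\mathsf T$ is universal, Herbrand's theorem gives finitely many witness terms. Definition by cases combines them into one. ∎

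## 4 Self-alignments

### 4.1 Definition and soundness

**Definition 4.1.** A ***linear $k$-run self-alignment*** for $P:p\leadsto q$ is a linear relation $I(z;\gamma_1,\dots,\gamma_k)$ on configurations that satisfies the following for every $z\in\mathit{Bad}$.

- **(S1)** $I(z;\gamma,\dots,\gamma)$ holds for every $\gamma\in\mathit{Init}$.
- **(S2)** Suppose $I$ holds and not all $\gamma_j$ are terminal. Then there is a nonempty set of nonterminal copies such that $I$ holds after those copies each take a step, whichever steps they take.
- **(S3)** $I(z;z,\dots,z)$ is false.

For each set of copies, the condition under which it works in (S2) is linear, by quantifier elimination. For $k=2$ these are the usual left-only, right-only and joint alignment conditions [2, 3]. So a two-run self-alignment is a standard aligned proof of a ∀∀ property: two runs from the same initial configuration do not both end in $z$. Its verification conditions are quantifier-free linear implications.

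**Lemma 4.2.** If some ghost extension of $P$ has a linear $k$-run self-alignment for $p\leadsto q$, then $\mathsf A$ proves $P:p\leadsto q$.

*Proof.* We argue in $\mathsf A$, which proves (S1)–(S3) by Lemma 3.1(i). Suppose $P$ has a bad run. Ghost code terminates, so Σ₁ induction extends this run to a bad run of the extension, ending in some $z$.

Place $k$ cursors at its start. By (S1) and (S2), we can repeatedly advance a nonempty set of cursors while preserving $I$. The sum of their positions increases, so all eventually reach $z$. This contradicts (S3). The last induction concerns positions in a given finite run, so it is bounded. ∎

The logical variable $z$ can be traded for one more run: execute that run first, and use its final configuration as $z$.

### 4.2 Aligning evaluation code

Let $X,X'$ be sequences of items. Write $X\mid X'\vdash\theta$ if some linear relation $K$ between their configurations has three properties:

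- it holds of every pair of entry configurations;
- it satisfies (S2), with the exits regarded as terminal;
- it implies $\theta$ when both are at their exits.

Unprimed variables belong to $X$, and primed ones to $X'$.

**Lemma 4.3.** We have $X\mid X'\vdash\theta$ in each of the following cases.

(a) $X$ and $X'$ evaluate the same term, and $\theta$ is $\vec x=\vec x'\to o=o'$.

(b) $X$ is one item and $X'$ is empty. For a linear symbol $e$, $\theta$ is $o=e(\vec x)$. For $\mathsf{it}_h$ it is $n=0\to o=u$. For $\mu_h$ it is $o\le n$.

(c) $X$ evaluates $\mathsf{it}_h(n,u,\vec x)$. The code $X'$ evaluates $\mathsf{it}_h(n',u',\vec x')$ and then evaluates $h$ on $n'$, that result, and $\vec x'$. The formula $\theta$ is
$$n=n'+1\wedge u=u'\wedge\vec x=\vec x'\ \to\ o=o'.$$

(d) $X$ evaluates $\mu_h(n,u,\vec x)$, $X'$ evaluates $\mathsf{it}_h(k',u',\vec x')$, and $\theta$ is
$$u=u'\wedge\vec x=\vec x'\ \to\ (k'<o\to o'=0)\wedge(k'=o<n\to o'\ne0).$$
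The same holds for $\nu_h$, omitting "$<n$".

*Proof.* Inputs are never assigned. So if the outer antecedent of $\theta$ is false on entry, its negation is an invariant under any alignment. Assume that it is true.

(a) Move in lockstep, with the invariant that corresponding live variables are equal. Here the output counts as live at the exit. Only inputs are live at the entry, and the invariant makes both sides take the same branches.

(b) The linear case is immediate. For the loops, use $i\le n\wedge(i=0\to y=u)$ at the head and $i<n$ in the body.

(c) Maintain $i=i'\le n'$ and $y=y'$ at the loop heads. While the right test holds, so does the left, and the bodies move in lockstep as in (a).

When $i'=n'$, the right side leaves its loop and the left begins its last iteration. Both now evaluate $h$ on equal arguments, again in lockstep. The left then has $i=n$ and exits with the same result as the right.

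(d) Move in lockstep while both tests hold, maintaining $i=i'\le k'$ and $y=y'$ at the heads. There are two ways for this phase to stop.

- *The left test is false.* Then $o=i\le k'$. If $k'>o$, the conclusion is vacuous, and the right finishes alone under that invariant. If $k'=o$, the right also exits, with $o'=y$. This value is nonzero when $o<n$, because the left test failed.
- *The left test is true and the right test is false.* Then $i=k'$ and $o'=y=0$. The left finishes alone, with $i\ge k'$ in its body and $i>k'$ at each later visit to its head. Hence $o>k'$, and the conclusion holds.

The argument for $\nu_h$ is the same. ∎

## 5 The ghost transformation

Fix $P$, $p$ and $q$, and suppose that $\mathsf A$ proves $P:p\leadsto q$. Section 5.1 builds a ghost extension $P^\sharp$. Section 5.2 builds its self-alignment.

### 5.1 Rounds and checks

Use variables $\sigma$ for an initial configuration, $w$ for a list of choices, and $b$ for one choice. Abbreviate
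$$a=\mathit{cf}_P(\sigma,w),\qquad w_1=\mathit{push}(w,b),\qquad a_1=\mathit{cf}_P(\sigma,w_1).$$
Here $\sigma$, $a$ and $a_1$ are tuples, handled componentwise. By (1) and Lemma 3.1(ii), $\mathsf T$ proves
$$(w=0\to a=\sigma)\ \wedge\ a_1=\delta(a,b)\ \wedge\ (\sigma\in\mathit{Init}\to a_1\notin\mathit{Bad}).\tag{2}$$
By Herbrand's theorem, (2) follows in the logic of equality from finitely many instances of the axioms of $\mathsf T$, with terms in $\sigma,w,b$. Fix such a set of instances.

Form a sequence $\Gamma$ of items as follows. First evaluate $a,w_1,a_1$, giving the outputs those names. Then treat each chosen instance of (T2)–(T5):

- evaluate the terms substituted for the variables of the axiom;
- for (T2), append the item that the instance concerns;
- for (T3), (T4) or (T5), append the two codes of Lemma 4.3(c) or (d), with those values as inputs.

Arguments such as $0$ and $n+1$ are computed by linear items. "Items of $\Gamma$" means the members of this sequence, not the items nested inside their loops.

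The ***round variables*** are $\sigma,w,b$ and the outputs of the items of $\Gamma$. Each round variable $v$ has a ghost copy $\mathit{old}(v)$. There are also a ghost counter $r$ and a ghost flag $\mathit{ok}$.

The ***checks*** are the following finitely many linear formulas, read in a single store.

- **(C1)** For each item of $\Gamma$, its formula from Lemma 4.3(b), if it has one.
- **(C2)** For each two items of $\Gamma$ with the same symbol, the formula from Lemma 4.3(a).
- **(C3)** For each chosen instance of (T3)–(T5), the formula from Lemma 4.3(c) or (d).
- **(C4)** For each component, $\ r\ge2\wedge\mathit{old}(\sigma)=\sigma\wedge\mathit{old}(w_1)=w\ \to\ \mathit{old}(a_1)=a$.

**Lemma 5.1.** Every store that satisfies the checks satisfies (2), read as a linear formula in the round variables.

*Proof.* Define a structure with domain $\mathbb N$. Interpret linear symbols as usual. Interpret every other symbol so that, for each item of $\Gamma$ with that symbol, it maps the stored inputs to the stored output. This is consistent by (C2). Give it the value $0$ elsewhere.

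By (C1) and induction along $\Gamma$, each stored output is the value of its term in this structure. The instances of (T1) hold because linear symbols are standard. The other chosen instances hold by (C1) and (C3). So their logical consequence (2) holds. ∎

The program $P^\sharp$ begins with one simultaneous assignment, the *prologue*. It sets $\sigma$ and $a_1$ to the initial configuration of $P$, sets $r$ and $w_1$ to $0$, and sets $\mathit{ok}$ to $1$.

On every edge of $P$ we insert
$$\mathsf{if}\ \mathit{ok}=1\ \mathsf{then}\ (\mathit{open};\ \Gamma;\ \mathit{close}).$$
We call one execution of the conditional's body a ***round***. Its first and last steps are as follows.

- $\mathit{open}$ simultaneously performs $r:=r+1$, $w:=w_1$, $b:=\beta$, and $\mathit{old}(v):=v$ for all round variables $v$. The expression $\beta$ is $x$ if the edge leaves $\mathsf{hav}\ x$, and $0$ otherwise.
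- $\mathit{close}$ sets $\mathit{ok}$ to $1$ if all checks hold, and to $0$ otherwise.

All copies of this code share their variables. Once a check fails, no further round runs. The final configuration then retains the values from the last two rounds.

### 5.2 Main result for unary judgments

**Lemma 5.2.** $P^\sharp$ has a linear inductive invariant $U$ with the following property. Every bad configuration that satisfies $U$ has $r\ge1$ and falsifies some check.

*Proof.* Let $\gamma$ be the current configuration of $P$. Within code inserted on an edge, its node is the target of that edge.

Before the prologue, $U$ says $\gamma\in\mathit{Init}$. Afterwards it says $\sigma\in\mathit{Init}$ and $\mathit{ok}\le1$. If $\mathit{ok}=0$, it also says that control is outside a round, $r\ge1$, and some check is false. If $\mathit{ok}=1$, it says the following.

1. At a node of $P$: $\ \gamma=a_1$ and $\gamma\notin\mathit{Bad}$.
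2. On an edge, before $\mathit{open}$: $\ \gamma=\delta(a_1,\beta)$.
3. Between $\mathit{open}$ and $\mathit{close}$: $\ r\ge1$, $\ \gamma=\delta(\mathit{old}(a_1),b)$, $\ w=\mathit{old}(w_1)$, $\ \sigma=\mathit{old}(\sigma)$, and $\ r=1\to w=0\wedge\mathit{old}(a_1)=\sigma$.

In cases 1 and 2 it also says $r=0\to w_1=0\wedge a_1=\sigma$.

Preservation is immediate, except at a $\mathit{close}$ where all checks hold. There Lemma 5.1 gives (2). We have $a=\mathit{old}(a_1)$: this follows from (2) if $r=1$, and from (C4) otherwise. Hence $a_1=\delta(a,b)=\gamma$, and (2) gives $\gamma\notin\mathit{Bad}$.

By case 1, a bad configuration satisfying $U$ has $\mathit{ok}=0$. The stated property follows. ∎

**Theorem 5.3.** In either setting, $\mathsf A$ proves $P:p\leadsto q$ if and only if some ghost extension of $P$ has a linear two-run self-alignment for $p\leadsto q$.

*Proof.* One direction is Lemma 4.2. For the other, we define $I(z;\gamma,\gamma')$ for $P^\sharp$ by a finite linear case distinction on the bad configuration $z$.

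If $U(z)$ is false, let $I$ be $U(\gamma)$. Any nonterminal copy may move, and (S1)–(S3) hold.

Otherwise $z(r)\ge1$ and some check is false in $z$. Take the first such check. It arises from a statement $X\mid X'\vdash\theta$ of Lemma 4.3, where $X$ and $X'$ are segments of $\Gamma$. Let $K$ witness that statement.

- For (C1)–(C3), put $\rho=z(r)$.
- For (C4), use Lemma 4.3(a), with $X$ evaluating the relevant component of $a_1$ and $X'$ that of $a$. Put $\rho=z(r)-1$. This is at least $1$, since the check is false.

We shall align $X$ in round $\rho$ with $X'$ in round $z(r)$.

*Configurations that cannot reach $z$.* A round variable is *settled* at every node, except between an $\mathit{open}$ and the completion of the item that assigns it. Thus $\sigma,w,b$ are always settled.

Let $\mathit{Off}(\gamma)$ say that $\gamma$ is past the prologue and that one of the following holds.

1. $\gamma$ is terminal and $\gamma\ne z$.
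2. $\gamma(r)>z(r)$.
3. $\gamma(r)=z(r)$, and $\gamma$ differs from $z$ on a settled variable or on some $\mathit{old}(v)$.
4. $\gamma(r)=z(r)-1$, and $\gamma(v)\ne z(\mathit{old}(v))$ for some settled $v$.

This condition is linear in $z$ and $\gamma$, and $\mathit{Off}(z)$ is false.

It is also preserved by every step. After the prologue, only $\mathit{open}$ changes $r$ or a copy $\mathit{old}(v)$, and only $\mathit{open}$ changes or unsettles a settled variable. That step preserves case 2, turns case 3 into case 2, and turns case 4 into case 3.

*The invariant.* Say that $\gamma$ *precedes* $X$ in round $\rho$ if one of the following holds:

- $\gamma$ is at the prologue;
- $\gamma(r)<\rho$;
- $\gamma(r)=\rho$, and control is within $\Gamma$, at or before the entry of $X$.

Let $I$ be the disjunction of three conditions.

- **(I1)** $\mathit{Off}(\gamma)$ or $\mathit{Off}(\gamma')$.
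- **(I2)** $\gamma$ is in $X$ with $\gamma(r)=\rho$, $\ \gamma'$ is in $X'$ with $\gamma'(r)=z(r)$, and $K(\gamma,\gamma')$ holds.
- **(I3)** $\gamma$ precedes $X$ in round $\rho$, and $\gamma'$ precedes $X'$ in round $z(r)$.

Condition (S1) follows from (I3). None of the three conditions holds of $(z,z)$, which gives (S3). It remains to prove (S2).

If (I1) holds, move any nonterminal copy. This preserves (I1).

Suppose (I2) holds and (I1) does not. We claim that the copies are not both at their exits. If they were, $K$ would imply $\theta$. Every variable in $\theta$ is then settled in its own copy. Since neither copy is $\mathit{Off}$, these variables have the values that $z$ records for the respective rounds. The selected check would thus be true in $z$, a contradiction. So we can make the move prescribed by $K$, which preserves (I2).

Finally, suppose only (I3) holds. Neither copy is terminal, because a terminal configuration that precedes its segment has $r<z(r)$ and is $\mathit{Off}$. The copies are not both at the entries of their segments in the required rounds, because (I2) would then hold. Move one that is not. Since $\Gamma$ is a sequence of items and $r$ increases by one at a time, this copy cannot skip its entry. So (I3) is preserved. ∎

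## 6 Reduction from ∀∃ to unary verification

We recall what we need from [1]. A bicom $B$ is built from embedded pairs $\langle c\mid c'\rangle$, relational assertions, filtered havocs, sequence, four-way conditionals, and aligned loops. The filtered havoc $\mathsf{havf}\ x\ \mathcal Q$ chooses a right-hand value of $x$ that satisfies $\mathcal Q$. An aligned loop performs left-only, right-only or joint iterations according to its alignment conditions. It fails if no kind of iteration applies while a loop test still holds.

The projections $\overleftarrow B$ and $\overrightarrow B$ are the two underlying commands. The congruence $\simeq$ removes skips, conditionals with test true, and loops with test false. A bicom is *well formed* if, in each conditional, branches with the same left test outcome have $\simeq$-equivalent left projections, and likewise on the right.

The transformation $\mathsf{chk}$ adds two kinds of assertion. Before each filtered havoc, it asserts that a value exists. After each right-only iteration, and each iteration of an embedded right loop, it asserts that a declared integer variant has decreased and is nonnegative.

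Write $P_B$ for the unary translation of $\mathsf{chk}(B)$, with fresh snapshot variables. Relations on two stores are read as assertions on their disjoint union. The main theorem and the translation theorem of [1] together say that, for well-formed $B$ without $\mathsf{assume}$,
$$P_B:\mathcal R\leadsto\mathcal S\quad\text{implies}\quad\overleftarrow B\mid\overrightarrow B:\mathcal R\leadsto_\exists\mathcal S.\tag{3}$$
The proof in [1] uses semantic weakest preconditions. We need a proof that stays within IΣ₁.

**Lemma 6.1.** For each well-formed linear $B$ without $\mathsf{assume}$, IΣ₁ proves (3).

*Proof.* We construct a primitive recursive function whose inputs are two initial stores and a complete finite run $\pi$ of $\overleftarrow B$, possibly failing. It returns a run of $\mathsf{chk}(B)$. That run either fails, or terminates normally and projects to $\pi$ and to a terminating run of $\overrightarrow B$, ignoring snapshots. In particular, it fails if $\pi$ does.

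The construction is by induction on the size of $B$, as measured in [1].

- *Embedded pair.* Follow $\pi$. If it ends normally, run the checked right command, choosing $0$ at every havoc. A checked loop entered with variant $E$ exits or fails within $\max(E,0)+1$ iterations. So this execution is primitive recursive, by induction on the command.
- *Assertion.* Execute it.
- *Filtered havoc.* If the added assertion holds, choose the witness with least code. This is a linear function of the stores.
- *Sequence or conditional.* Split $\pi$ and recurse. Well-formedness lets us convert runs between the projections of corresponding branches. These conversions only insert or delete trivial steps.
- *Aligned loop.* Follow the alignment conditions. A left-only or joint iteration consumes one iteration of $\pi$. Between these, the variant bounds the number of consecutive right-only iterations, as in the first case. A left-only iteration just follows $\pi$, and a joint iteration uses the induction hypothesis for the body. A right-only iteration uses it for the body's right bi-projection, which is well formed, is no larger than the body, and commutes with $\mathsf{chk}$ [1].

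Each case uses composition and iteration a computed number of times. The asserted property is primitive recursive, and it is verified by induction on those iteration counts. Runs of a bicom translate directly into runs of its unary encoding.

If $P_B:\mathcal R\leadsto\mathcal S$ and the initial stores satisfy $\mathcal R$, the returned run cannot fail and must establish $\mathcal S$. So $\pi$ does not fail, and it has the required matching run. ∎

**Definition 6.2.** A ***linear certificate*** for $c\mid c':\mathcal R\leadsto_\exists\mathcal S$ consists of:

1. commands $\hat c,\hat c'$ that are ghost extensions of $c,c'$;
2. a well-formed bicom $B$ with linear annotations, such that $\overleftarrow B\simeq\hat c$ and $\overrightarrow B\simeq\hat c'$;
3. a ghost extension of $P_B$, with a linear two-run self-alignment for $\hat{\mathcal R}\leadsto\mathcal S$.

Here $\hat{\mathcal R}$ adds to $\mathcal R$ that designated ghost variables on the left hold the initial values of the variables of $c'$.

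It is decidable whether given data form a certificate.

**Theorem 6.3 (main theorem).** A judgment $c\mid c':\mathcal R\leadsto_\exists\mathcal S$ has a linear certificate with extended ghost code if and only if PA proves it. It has one with basic ghost code if and only if IΣ₁ proves it.

*Proof.* Suppose there is a certificate. By Lemmas 4.2 and 6.1, $\mathsf A$ proves $\hat c\mid\hat c':\hat{\mathcal R}\leadsto_\exists\mathcal S$.

Now argue in $\mathsf A$. Any $\mathcal R$-related stores extend to $\hat{\mathcal R}$-related stores. A finite run of $c$ extends to a run of $\hat c$, because ghost code terminates. So that run does not fail, and if it ends normally it has a matching run of $\hat c'$. Erasing the ghost code gives the required run of $c'$.

Conversely, suppose $\mathsf A$ proves the judgment. By Lemma 3.1, there is a term $W(s,s',w)$ that provably witnesses the quantifier $\exists w'$ in Section 3.3.

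*The left command.* The command $\hat c$ saves its initial store $s$ and sets $w:=0$. After each step of $c$ that does not fail, it performs $w:=\mathit{push}(w,b)$, where $b$ is the havoc value or $0$. At the end it evaluates $W(s,s',w)$ and the length of that list. It obtains $s'$ from the variables designated in $\hat{\mathcal R}$.

*The right command.* The command $\hat c'$ begins by havocking ghost variables $w'$ and $N$. It keeps a ghost count $k$ of the steps of $c'$ taken so far. Initially, and after each step that does not fail, it evaluates a basic term that puts entry $k$ of $w'$ into a ghost variable $b$.

*The bicom.* Let $B$ be $\langle\hat c\mid\mathsf{skip}\rangle$ followed by a right-only copy of $\hat c'$, formed as follows.

- The filters for $w'$ and $N$ equate them with the list and length computed on the left.
- Each original $\mathsf{hav}\ x$ has filter $x=b$.
- Conditionals have left test true, and repeat their two branches for the other left outcome.
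- Loops have left test false and right alignment condition true.
- Original loops have variant $N-k$. Ghost loops have variant $n-i$.

This bicom is linear and well formed, and it has the required projections.

*Correctness of $P_B$.* We again argue in $\mathsf A$, using Lemma 3.1(i) for evaluation code and induction along a run.

During the left phase, the configuration of $c$ is $\mathit{cf}_c(s,w)$ after each update of $w$. The judgment therefore excludes failure in that phase.

During the right phase, the configuration of $c'$ is the one obtained from $s'$ by the first $k$ entries of $w'=W(s,s',w)$. By the choice of $W$, this run reaches $\mathit{end}$ within $N$ steps and establishes $\mathcal S$. Hence no original assertion fails, and $k\le N$ throughout.

Each iteration of an original loop increases $k$, so its variant assertion holds. The variant assertions of ghost loops hold by their form. Every filter is an equation that can be solved for the havocked variable. The loop adequacy assertions hold because left tests are false and right alignment conditions are true.

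Thus $\mathsf A$ proves $P_B:\hat{\mathcal R}\leadsto\mathcal S$, and Theorem 5.3 supplies the third part of the certificate. ∎

**Corollary 6.4.** Suppose a judgment is verified by the technique of [1], using arbitrary first-order arithmetic formulas as invariants, filters and alignment conditions, and PA-definable functions as variants. If PA proves the verification conditions, then the judgment has a linear certificate.

*Proof.* PA proves correctness of the product by induction along its runs. The construction in Lemma 6.1 works in PA for these annotations, with definable functions in place of primitive recursive ones. So PA proves the judgment, and Theorem 6.3 applies. ∎

## 7 Both ingredients are needed

Let $P_0$ be the following program, with specification $\mathit{true}\leadsto i=n$:
$$\begin{array}{l}(i,x):=(n,1);\\ \mathsf{while}\ i>0\ \mathsf{do}\ (x,i):=(2x,\,i-1);\\ \mathsf{while}\ x>1\ \mathsf{do}\ (x,i):=(\lfloor x/2\rfloor,\,i+1).\end{array}$$
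IΣ₁ proves it correct, using $i\le n\wedge x=2^{n-i}$. By Theorem 5.3, it has a proof with ghost code and two runs. Its second loop retraces the first backwards, whereas aligned cursors only move forwards.

**Theorem 7.1.**

(i) For no $k$ does $P_0$ itself have a linear $k$-run self-alignment.

(ii) If a ghost extension of a program has a linear one-run self-alignment, then so does the program. In particular, no ghost extension of $P_0$ has one.

*Proof.* (i) Suppose $I$ is such an alignment. Write it using linear inequalities and congruences, and choose constants as follows.

- Let $m$ be a common multiple of the moduli.
- Choose $M\ge1$ with $2^{e+M}\equiv2^e\pmod m$ for all $e\ge m$.
- Choose $g$ so that $2^g$ exceeds, in each inequality, the sum of the absolute values of the coefficients and the constant.

Define
$$D_0=0,\qquad G_j=D_j+g+M+2,\qquad D_{j+1}=(k+2)(k+3)G_j.$$
Take $N$ larger than all node numbers and such that $N>e_0+1+D_k$, where $e_0=m+M+g+\lceil\log_2N\rceil$.

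Let $z$ be the bad configuration at $\mathit{end}$ with $n=N$, $x=1$ and $i=N-M$. Start all copies with $n=i=N$ and $x=1$. In each copy $x$ will be a power of two, and we call its exponent the copy's *height*. A copy is *rising* before it reaches the second loop, and *falling* afterwards.

*Cutting.* Let $C$ be a set of copies whose heights exceed $e_0$ and differ by more than $g+M$ from all heights outside $C$. To *cut* $C$ is to divide $x$ by $2^M$ in each of its copies. We claim that cutting preserves $I$.

Congruences are preserved by the choice of $M$. For an inequality, sort the copies by height and form maximal consecutive groups that lie inside or outside $C$. Put the copies below all of $C$ in a bottom group. Also put there the constant and all terms other than the copies' variables $x$; their variables have values at most $N$.

Both before and after the cut, the groups occur in the same order, and their scales are separated by a factor of more than $2^g$. The contribution of any group other than the bottom one is a multiple of $2^e$, where $e$ is its least height. If it is nonzero, it therefore outweighs all lower groups together.

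So the sign of the whole expression is that of its highest nonzero contribution. Cutting multiplies each contribution by a positive number, which proves the claim.

*Cutting every copy once.* Call a tuple in $I$ a *$j$-position* if at most $j$ copies are uncut, all cut copies are falling, and there is $u>e_0$ with $u+D_j<N$ such that:

- every cut copy has height below $u$;
- every uncut falling copy has height above $u+D_j$.

The initial tuple is a $k$-position. We show how to pass from a $(j+1)$-position that has an uncut copy to a $j$-position.

Put $G=G_j$, and consider the $k+1$ heights $v=u+\ell(k+3)G$ for $1\le\ell\le k+1$. Follow the moves supplied by (S2). All copies eventually terminate. So for each such $v$ there is a first moment at which an uncut falling copy has height $v$, and these moments occur in decreasing order of $v$.

Say that a copy *spoils* $v$ if at that moment it is rising and has height in $[v-G,\ v+(k+1)G]$. These intervals are disjoint, and a rising copy never loses height. Hence each copy spoils at most one of the heights. Stop at the moment belonging to an unspoiled $v$.

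Every uncut falling copy now has height at least $v$. Let $C$ start with those at height $v$. Repeatedly add any uncut falling copy whose height is at most $G$ above the greatest height in $C$. The final greatest height $t$ is at most $v+(k-1)G$.

Every other copy is more than $G$ away from $C$. This holds by construction for uncut falling copies, by the choice of $v$ for rising copies, and because $u<v-G$ for cut copies. So we may cut $C$. The result is a $j$-position, with $t+1$ in place of $u$.

After at most $k$ such stages, every copy has been cut exactly once. In each copy the height and $i$ then sum to $N-M$. Following (S2) to termination gives $I(z;z,\dots,z)$, contradicting (S3).

(ii) Given a one-run self-alignment $I$ of the extension, put $J(\gamma)=\forall z\in\mathit{Bad}.\ I(z;\gamma)$. This is an inductive invariant that excludes $\mathit{Bad}$.

Restrict $J$ to the original nodes and quantify the ghost variables existentially. The result is linear, by quantifier elimination. It contains $\mathit{Init}$ and is inductive for the original program, because inserted ghost code terminates. It still excludes $\mathit{Bad}$. So it is a one-run self-alignment of the original program. The last claim follows from (i). ∎

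## 8 Related work

*Alignment and simple invariants.* Shemer et al. [3] and Farzan and Vandikas [4] search for alignments that admit proofs in a restricted assertion language. Unno et al. [5] extend constraint-based search to ∀∃. Predicate pairing [10] has a similar purpose for Horn clauses. These works show, for particular programs, that the choice of product affects whether linear invariants exist. We know of no earlier characterization of what linear alignments can prove with the help of ghost code.

Bicoms, filters and the transformation $\mathsf{chk}$ are from [1]. The alignment completeness theorems of [2] turn an annotated product automaton into a deductive proof with essentially the same assertions. Our results concern which assertions are needed in the first place.

*Using one run several times.* The closest antecedent of self-alignment is the logic of D'Osualdo, Farzan and Dreyer [6]. Its conjunction and reindexing rules let one execution take part in several relational arguments, and they relate fragments that occur at different places in an execution. Its assertions may contain weakest preconditions. Definition 4.1 is a semantic principle of that kind. What is new here is its strength when assertions are confined to linear arithmetic.

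*History and prophecy.* Recording choices and predicting outcomes go back to Abadi and Lamport [11]. Unno et al. [5] use a variable that predicts the final state, as our $z$ does. Mann et al. [12] use history and prophecy to avoid quantified array invariants. Frenkel et al. [13] simplify invariants by combining prophecy with forward and backward reasoning. Theorem 7.1(ii) shows that, over linear arithmetic, ghost code and a prediction of the final configuration add no power until a second run is admitted.

*Program logics and arithmetic.* Bergstra and Tucker [14] study Hoare logic with PA as its assertion theory, and Leivant [15] gives a foundational characterization of Hoare logic. Both allow first-order assertions.

Our use of proof theory is classical: it consists of Herbrand's theorem and the conservation results of [8, 9]. Lemma 5.1 is Ackermann's reduction [16]. Writing inductive proofs as ghost code is standard in tools such as Dafny [17], where recursively defined functions remain in the assertion language. Here alignments replace the axioms for those functions, so the functions disappear from the assertions.

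## 9 Conclusion

With terminating ghost code, one alignment of a filtered product with itself proves exactly the ∀∃ judgments of Peano arithmetic, using only quantifier-free linear annotations. With counted ghost loops, it proves exactly those of IΣ₁. One run is insufficient, and additional runs cannot replace the ghost code.

We have treated numeric programs only. Arrays and heaps as primitive data, the size of certificates, and the search for small certificates remain to be studied. The reordered loops of Section 2 need no ghost code at all, which suggests that self-alignment is worth trying in existing ∀∀ tools.
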